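\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\sl Proof.~}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\par\smallskip\noindent$\bullet$~\textsc{Step #1.} \textit{#2.}}

\begin{document}
\title{\textbf{Two-Sided Pointwise Estimates for the\\ Fractional Porous Medium Equation\\ on Bounded Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of $\partial_tu+\A(u^m)=0$ in a bounded $C^{1,1}$ domain of $\RR^N$, where $\A$ is the spectral fractional Laplacian of order $2s$. We bound $u(t,x)$ from above and from below by one explicit functional of the initial datum, with universal constants. The estimate holds for all $m>1$, $0<s<1$ and $N\ge1$, for all data in the natural weighted space, for all times, and up to the boundary. It extends the global Harnack principle of Bonforte and V\'azquez to short times and to the anomalous range $2sm\le m-1$, where only non-matching bounds were available for general data. As an application, we show that the boundary rate ${\rm dist}^{1/m}$ appears instantaneously for all data exactly when $m\le1+2s$, and that in the anomalous range linear decay at the boundary persists for all times.
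\end{abstract}

\section{Introduction}

The most complete a priori estimate that one can ask for in a diffusion problem gives the size of the solution at each point and each time in terms of the initial datum. We prove such an estimate for the equation
\begin{equation}\label{eq}
\partial_tu+\A(u^m)=0\quad\mbox{in }(0,\infty)\times\Omega,\qquad u(0)=u_0\ge0.
\end{equation}
Here $\Omega\subset\RR^N$ is a bounded $C^{1,1}$ domain, $N\ge1$, $m>1$, $0<s<1$, and $\A=(-\Delta_\Omega)^s$ is the spectral power of the Dirichlet Laplacian. After a dilation we may suppose that $\Omega$ has diameter $1$. We write
\[
\delta(x)={\rm dist}(x,\partial\Omega),\qquad \alpha=\frac1{m-1},\qquad m'=\frac m{m-1},\qquad \beta=\frac{2s}{m-1},
\]
and we only require that $\int_\Omega u_0\delta\rd x<\infty$.

\medskip
\noindent{\sc Earlier work.} Bonforte and V\'azquez \cite{BV} stated the global Harnack principle
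\begin{equation}\label{GHP}
u(t,x)\asymp t^{-\alpha}\delta(x)^{1/m}\qquad\mbox{for }t\ge t_*=L_0\Big(\int_\Omega u_0\delta\rd x\Big)^{1-m}.
\end{equation}
Bonforte, Figalli and V\'azquez \cite{BFV} later showed that \eqref{GHP} holds when $2sm>m-1$, that is $m\beta>1$, and fails otherwise. For all parameters with $N>2s$, and all $t>0$, they proved
\begin{equation}\label{old}
c\,(1\wedge t/t_*)^{m'}\,t^{-\alpha}\delta(x)\le u(t,x)\le C\,t^{-\alpha}S(x),
\end{equation}
where $S$ is the positive solution of $\A S^m=S$, estimated in \cite{BFV2}. The two sides of \eqref{old} vanish at different rates. In the anomalous range, for $u_0\le C\delta$, they improved the upper bound to $C(t)\delta^{1/m}$, and to $C(t)\delta^{1-2s}$ for short times, which still leaves a gap. These results were extended to other nonlinearities in \cite{BF}. There is no such gap for the restricted fractional Laplacian, see \cite{BFR} and the recent refinement \cite{HJX}. For interior Harnack inequalities see \cite{CDS}.

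\medskip
\noindent{\sc The main results.} Put $d_r=d_r(x)=\delta(x)+r$ and $B_r(x)=\{y\in\Omega:|x-y|<r\}$. Our estimates are written in terms of the profiles
\[
S_r(x)=\delta(x)^{1/m}X_r(x)^{\alpha},\qquad X_r(x)=\int_0^r d_\rho^{\frac1m-1}\rho^{2s-1}\rd\rho .
\]
They increase with $r$, and
\begin{equation}\label{Sr}
S_r\asymp r^\beta\ \mbox{ if }r\le\delta,\qquad\qquad
S_r\asymp\begin{cases}
r^\beta(\delta/r)^{1/m},& m\beta>1,\\
\delta^{1/m}\log^\alpha(er/\delta),& m\beta=1,\\
\delta^\beta,& m\beta<1,
\end{cases}\quad\mbox{if }r\ge\delta.
\end{equation}
We prove that $t^\alpha u(t,x)$ has the size of $S_r(x)$ for a radius $r$ which is computed from the datum. For $f\ge0$ define a weighted average, a truncated potential and a tail by
\[
\av f_r(x)=\frac1{r^Nd_r}\int_{B_r(x)}f\delta\rd y,\qquad
P_{r,R}f=\int_r^R\frac{\av f_\rho}{d_\rho}\,\frac{\rd\rho}{\rho^{1-2s}},\qquad
A_rf=\int_r^\infty\frac{\av f_\rho}{d_\rho}\,\frac{\rd\rho}{\rho^{1+2s}}.
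\]
With $\sup\emptyset=0$, and all quantities evaluated at $x$, set
\begin{align}
r_1&=\sup\big\{r\in(0,1]:\ P_{r,R}f>X_R^{m'}\mbox{ for some }R\in(r,2]\big\},\qquad h=h[f]=S_{r_1},\label{r1}\\
r_2&=\sup\big\{r\in(0,1]:\ r^{2s}A_r(h^m)>X_r^{m'}\big\}.\label{r2}
\end{align}
The first radius accounts for the mass that diffuses to $x$, the second for the mass that arrives by a long jump. Let $r_3=0$ unless $m=1+2s$, in which case
\begin{equation}\label{r3}
r_3=\sup\big\{r\in[\delta,1]:\ \big(A_R(h^m)\big)^{m-1}\log(R/r)>1\mbox{ for some }R\in(r,1]\big\}.
\end{equation}
Finally, let $\HH[f](x)=S_{r_1\vee r_2\vee r_3}(x)$. Our main result, Theorem \ref{main}, says that
\begin{equation}\label{intro.main}
c\,\HH[c\,t^\alpha u_0](x)\le t^\alpha u(t,x)\le C\,\HH[C\,t^\alpha u_0](x)\qquad\mbox{for all $t>0$ and a.e. }x\in\Omega,
\end{equation}
where $c,C>0$ depend only on $N,m,s,\Omega$.

Estimate \eqref{intro.main} contains \eqref{GHP} when $m\beta>1$. In Section \ref{sec.bdry} we evaluate it for nontrivial data $u_0\le C\delta$, and find the following rates at the boundary.
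\begin{center}
\begin{tabular}{l|c|c}
 & fixed small $t$ & fixed large $t$\\ \hline
$m\le1+2s$ & $\delta^{1/m}$ & $\delta^{1/m}$\\
$m>1+2s$ and $2sm>m-1$ & $\delta$ & $\delta^{1/m}$\\
$2sm\le m-1$ & $\delta$ & $\delta$
\end{tabular}
\end{center}
The dependence on time is also obtained. For instance, if $2sm<m-1$, then
\[
u(t,x)\asymp\min\Big\{t^{-\frac1{m-1}}\delta(x)^{\frac{2s}{m-1}},\ t^{\frac{2s}{m-1-2sm}}\,\delta(x)\Big\}\qquad\mbox{for large }t,
\]
so the slope at the boundary tends to infinity while the solution tends to zero.

\medskip
\noindent{\sc The method.} From \cite{BV} we take the use of the dual equation together with the B\'enilan--Crandall inequality; the use of potentials goes back to \cite{P}. We localize that argument with an exact mean value formula for $\A$. For the upper bound we dominate $u$ by the solution of one elliptic problem, and follow the tail of that solution from large scales to small ones. The main point is Proposition \ref{key}, where the tail appears raised to the power $m$. For the lower bound we show that the mass detected by \eqref{r1} persists long enough to reach $x$.

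Condition \eqref{r1} is in the spirit of the estimates of Aronson and Caffarelli \cite{AC} and of the potential estimates of \cite{KM}. The profiles $S_r$ are local versions of expressions known for sublinear elliptic equations \cite{BK,GV}.

\section{Preliminaries}

A constant is universal if it depends only on $N,m,s,\Omega$. Until Section \ref{sec.bdry}, the symbols $c,C,\lesssim,\asymp$ refer to such constants. The point $x$ is often omitted. Note that $m'=m\alpha=1+\alpha$, $m\beta=\beta+2s$ and $S_r^m=\delta X_r^{m'}$. We put $n=N+4$ and ${\rm d}\omega=\delta\rd y$. The first eigenfunction of $\A$ satisfies $\Phi_1\asymp\delta$.

Finite radii are assumed to be bounded by a fixed universal number, on which the constants may depend. The upper bounds in \eqref{heat}, \eqref{H} and \eqref{G} below hold for all radii.

\subsection{Averages and profiles}

Since $\Omega$ is $C^{1,1}$, each $B_r(x)$ contains a ball $B_r^*(x)$ of radius $c_0r$ on which $\delta\ge c_0d_r(x)$. Hence $\omega(B_r(x))\asymp r^Nd_r$, and $\omega$ is doubling. By Fubini's theorem,
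\begin{equation}\label{Aker}
A_rf(x)\asymp\int_\Omega\frac{f(y)\rd\omega(y)}{(r+|x-y|)^{N+2s}\,(\delta(x)+r+|x-y|)^2},
\end{equation}
and therefore
\begin{equation}\label{Aslow}
A_\rho f(y)\lesssim(r/\rho)^n\,(1+|x-y|/r)^n\,A_rf(x)\qquad\mbox{for }\rho\le r.
\end{equation}
From $d_r\,\rho/r\le d_\rho\le d_r$, valid for $\rho\le r$, we get
\begin{gather}
X_r^{m'}\gtrsim r^{m\beta}/d_r,\qquad\mbox{with }\asymp\mbox{ if }r\lesssim\delta\mbox{ or if }m\beta>1,\label{X}\\
K^{2s-1+1/m}X_r\le X_{Kr}\le K^{2s}X_r\qquad\mbox{for }K\ge1.\label{Xd}
\end{gather}
If $m\beta>1$ we also have $\int_0^R\rho^{m\beta-1}d_\rho^{-1}\rd\rho\lesssim X_R^{m'}$. Thus
\begin{equation}\label{one}
m\beta>1,\quad P_{r,R}f>X_R^{m'}\qquad\Longrightarrow\qquad \av f_\rho\ge c\rho^\beta\ \mbox{ for some }\rho\in(r,R).
\end{equation}

\subsection{Kernel estimates and a mean value formula}

Let $H_\tau=e^{\tau\Delta_\Omega}$. We use the Dirichlet heat kernel bounds of \cite{D,Z,So}. On bounded time intervals, $H_\tau(x,y)$ lies between two functions of the form $C(1\wedge\delta(x)\delta(y)/\tau)\,\tau^{-N/2}e^{-c|x-y|^2/\tau}$, and for $\tau\ge1$ it is at most $Ce^{-c\tau}\delta(x)\delta(y)$. Powers of $1+|x-y|/r$ can be absorbed in the exponential, so
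\begin{equation}\label{heat}
\frac{\delta(x)\delta(y)}{r^Nd_r(x)^2}\,e^{-C|x-y|^2/r^2}\lesssim H_{r^2}(x,y)\lesssim\frac{\delta(x)\delta(y)}{r^Nd_r(x)^2}\,e^{-c|x-y|^2/r^2}.
\end{equation}
In particular, for $f\ge0$,
\begin{equation}\label{H}
\frac\delta{d_r}\av f_{8r}\lesssim H_{r^2}f\lesssim\frac\delta{d_r}\sum_{k\ge0}e^{-c4^k}\av f_{2^kr}.
\end{equation}
Consider the commuting, symmetric, positivity preserving operators
\[
G_r=\frac1{\Gamma(s)}\int_0^{r^2}\tau^{s-1}H_\tau\rd\tau,\qquad G=G_\infty=\A^{-1},\qquad
\Pi_r=\frac{\sin\pi s}\pi\int_{r^2}^\infty\frac{r^{2s}}{\tau(\tau-r^2)^s}H_\tau\rd\tau .
\]
The weight in $\Pi_r$ is a probability density. It is the law of the position of a stable subordinator when it first exceeds $r^2$, see \cite{Be}. The substitution $\sigma\mapsto1/\sigma$ gives
\[
\int_a^\tau\frac{(\tau-\sigma)^{s-1}}{\sigma(\sigma-a)^s}\rd\sigma=\frac\pi{\sin\pi s}\,a^{-s}\tau^{s-1},
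\]
and hence $G=G_r+\Pi_rG$.

Throughout the paper, $\A V=\psi$ means that $V=G\psi$ with $\psi\in L^\infty(\Omega)$. Such a $V$ lies in $C_0(\Omega)$, the space of continuous functions vanishing on $\partial\Omega$, and it satisfies the mean value formula
\begin{equation}\label{mv}
V=G_r(\A V)+\Pi_rV .
\end{equation}
Testing with $V_+$ gives the \emph{maximum principle}: if $\A V\le0$ a.e.\ on $\{V>0\}$, then $V\le0$. Finally, integration of \eqref{H} yields, for $f\ge0$ and $r<R\le\infty$,
\begin{gather}
\Pi_rf\asymp r^{2s}\int_r^\infty H_{\rho^2}f\,\frac{\rd\rho}{\rho^{1+2s}}\asymp r^{2s}\delta A_rf,\label{Pi}\\
\delta P_{r,R}f\lesssim(G_R-G_r)f\lesssim\delta\sum_{k\ge0}e^{-c4^k}P_{r,2^kR}f,\label{G}
\end{gather}
where $r=0$ is allowed in \eqref{G}. For the lower bounds, note that $B_\rho(x)=\Omega$ when $\rho\ge1$, so that very large radii contribute only a constant factor.

\section{The class of solutions}\label{sec.sol}

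By the solution of \eqref{eq} we mean the minimal weak dual solution of \cite{BV,BV2}. For bounded data it is the semigroup solution. In general it is the increasing limit of the solutions with data $u_0\wedge j$ as $j\to\infty$.

We recall the standard facts that we need for a bounded datum $f\ge0$, see \cite{BS,CP,BC,BV2}. For $\lambda>0$, the equation $\A W+\lambda W^{1/m}=f$ has a unique solution $0\le W\in C_0(\Omega)$. The semigroup solution $u$ is the $L^1$ limit of the implicit scheme $u_j+\tau\A u_j^m=u_{j-1}$ as $\tau\to0$. It is bounded, belongs to $C([0,\infty);L^1(\Omega))$, and increases with $f$. The solution with datum $\lambda^\alpha f$ is $\lambda^\alpha u(\lambda t)$, and $t^\alpha u(t)$ is nondecreasing in $t$. Moreover,
\begin{equation}\label{w}
w(t,T):=G\big(u(t)-u(T)\big)=\int_t^Tu^m(\tau)\rd\tau\qquad\mbox{a.e. in }\Omega.
\end{equation}
The function $w$ is continuous in all its variables, and the monotonicity in time gives
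\begin{equation}\label{BC}
t\,u^m(t)\lesssim w(t,2t),\qquad t^\alpha w(t,T)\lesssim T^{m'}u^m(T)\qquad\mbox{a.e. in }\Omega.
\end{equation}
By continuity, the exceptional set in the second inequality can be taken independent of $t$.

In Sections \ref{sec.first}--\ref{sec.low}, $u$ is the solution with a bounded datum $f\ge0$, $f\not\equiv0$.

\section{Basic pointwise estimates}\label{sec.first}

We begin with a local form of the absolute upper bound of \cite{BV,BFV}.

\begin{prop}[Local absolute bounds]\label{giant}
Let $t>0$ and $z=t^\alpha u(t)$. Then $z\lesssim S_1$, and for every $r$
\[
z^m\lesssim S_r^m+\Pi_r(z^m),\qquad G_rz\lesssim S_r^m+S_r^{m-1}\big(\Pi_r(z^m)\big)^{1/m}.
\]
\end{prop}
\pf Apply \eqref{mv} to $w(t,t+\tau)$, use $u(t+\tau)\ge(1+\tau/t)^{-\alpha}u(t)$, divide by $\tau$ and let $\tau\to0$. We get
\[
z^m\le\alpha G_rz+\Pi_r(z^m).
\]
Let $Y=S_r+(\Pi_r(z^m))^{1/m}+\ve$. As functions of $\delta$, $S_r$ increases and $S_r/\delta^{1/m}$ decreases. Together with \eqref{Pi} and \eqref{Aslow}, this shows that
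\[
Y(y)\lesssim Y(x)\,\big(1+|x-y|/\delta(x)\big)^{1/m}\big(1+|x-y|/r\big)^n .
\]
By \eqref{H}, $H_{\rho^2}Y\lesssim(\delta/d_\rho)^{1-1/m}Y$ for $\rho\le r$. Integrating in $\rho$ gives $G_rY\lesssim S_r^{m-1}Y\le Y^m$. The finite number $M=\|z/Y\|_\infty$ therefore satisfies $M^m\le CM+1$, so $M\lesssim1$. Letting $\ve\to0$ proves the two displayed bounds.

In the same way $z^m\le\alpha Gz$, and $Gz\lesssim G_1z$ by \eqref{H}. The argument above with $Y=S_1+\ve$ gives $z\lesssim S_1$.\qed

\begin{prop}[Lower bound by the truncated potential]\label{HL}
For $t\ge0$, $T>0$ and every $r$,
\[
w(t,t+T)\ge G_ru(t)-CT^{-\alpha}S_r^m\qquad\mbox{in }\Omega.
\]
\end{prop}
\pf By translation and scaling we may take $t=0$ and $T=2$. Fix $x$ and let $y(\tau)=\Pi_rw(0,\tau)(x)/S_r^m(x)\ge0$, so that $y'=\Pi_r(u^m)/S_r^m$. For $1\le\tau\le2$, \eqref{mv} and Proposition \ref{giant} give
\[
G_rf-w(0,2)\le G_rf-w(0,\tau)=G_ru(\tau)-yS_r^m\le\big(C_1+C_1(y')^{1/m}-y\big)S_r^m .
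\]
If the left side exceeds $(C_1+M)S_r^m$, then $y'\ge C_1^{-m}(y+M)^m$ on $[1,2]$. Integration gives $M^{1-m}\ge(m-1)C_1^{-m}$, which is false for a large universal $M$.\qed

Next we compare $w$ with functions that are affine in time.

\begin{lem}\label{bar}
{\rm(i)} If $\A W+W^{1/m}=f$, then $u^m(T_0)\lesssim W$, where $T_0=2^{-m-1}$.

{\rm(ii)} If $0\le g\le k\delta^{1/m}$ and $Gg\le Gf$, then for all $t$ and $R$
\[
G_Ru(t)\ge Gg-\Pi_RGf-Ctk^m\delta .
\]
\end{lem}
\pf Suppose that $D,E\ge0$ satisfy $\A D+\sigma\A E+E^{1/m}\ge f$ for $0\le\sigma\le t$. We claim that $w(0,t)\le D+tE$. In the implicit scheme, put $e_j=\tau(u_1^m+\dots+u_j^m)-D-j\tau E$ for $j\tau\le t$. Then $e_0\le0$ and $\A e_j\le E^{1/m}-u_j$. If $e_{j-1}\le0$, then $u_j^m>E$ on $\{e_j>0\}$, so $e_j\le0$ by the maximum principle. The claim follows as $\tau\to0$.

For (i), take $D=W$, $E=2^mW$, $t=2^{-m}$, and use \eqref{BC}. For (ii), take $D=G(f-g)$ and $E=Ck^m\Phi_1$. This gives $Gu(t)\ge Gg-Ctk^m\delta$. It remains to subtract $\Pi_RGu(t)\le\Pi_RGf$.\qed

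\begin{lem}[Weak Harnack inequality]\label{wH}
Let $V\ge0$ satisfy $\A V\ge-V^{1/m}$, let $r\le1$, and put $\TT=d_rA_rV(x)$. Then
\[
H_{r^2}(V^{1/m})(x)\gtrsim\frac\delta{d_r}\min\big\{\TT,\ (r^{2s}\TT)^{1/m}\big\}.
\]
\end{lem}
\pf By \eqref{heat} there is a universal $\theta\in(0,1)$ such that $H_\tau\lesssim H_{r^2}$ as kernels for $\theta^2r^2\le\tau\le2\theta^2r^2$. By \eqref{mv}, \eqref{Pi} and \eqref{Aslow},
\[
V+G_{\theta r}(V^{1/m})\ge\Pi_{\theta r}V\gtrsim r^{2s}\TT\qquad\mbox{on }B_r^*(x).
\]
One of the two terms on the left is therefore $\gtrsim r^{2s}\TT$ on half of $B_r^*(x)$. If it is the first, use \eqref{H}. If it is the second, then
$r^{2s}H_{r^2}(V^{1/m})(x)\gtrsim H_{\theta^2r^2}G_{\theta r}(V^{1/m})(x)\gtrsim(\delta/d_r)\,r^{2s}\TT$.\qed

\section{Upper bounds}

In this section $W$ is the solution of $\A W+W^{1/m}=f$. Note that $0\le W\le Gf$ and $W\not\equiv0$. By \eqref{mv},
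\begin{equation}\label{flux}
\Pi_RW-\Pi_rW=(G_R-G_r)(W^{1/m}-f).
\end{equation}
Proposition \ref{giant} and Lemma \ref{bar}(i) give
\begin{equation}\label{red}
u(T_0)\lesssim S_1,\qquad u^m(T_0)\lesssim S_r^m+\Pi_rW\quad\mbox{for all }r\le1,
\end{equation}
outside a null set which, by continuity in $r$, does not depend on $r$. So we have to estimate the tails of $W$.

\subsection{A local weighted $L^1$ estimate}

\begin{prop}\label{key}
There is a universal $C_0$ with the following property. If $r\le1$ and $\TT:=d_rA_rW(x)\le r^\beta$, then
\[
\av W_r(x)\lesssim\av{h[C_0f]^m}_{9r}(x)+\TT^m .
\]
\end{prop}
\pf Let $g=f\chi_{B_{8r}(x)}$, let $W_1$ solve $\A W_1+\frac12W_1^{1/m}=g$, and put $V=(W-W_1)_+$. We estimate $W_1$ in the mean and $V$ pointwise.

\step1{The mass of $g$} Let $Q=G_{2r}-G_r$. We have $Q1\lesssim r^{2s}\delta/d_r$ and $QW\lesssim r^{2s}\Pi_rW$, and by hypothesis $\Pi_rW(x)\lesssim r^{m\beta}\delta/d_r$. By \eqref{H}, \eqref{flux} and H\"older's inequality,
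\[
r^{2s}\frac\delta{d_r}\av f_{8r}\lesssim Qf\le\Pi_rW+(Q1)^{1-1/m}(QW)^{1/m}\lesssim r^{m\beta}\frac\delta{d_r}.
\]
Hence $\av f_{8r}(x)\lesssim r^\beta$.

\step2{A covering} At each Lebesgue point $y\in B_{8r}(x)$ of $g$ with $g(y)>0$, let $\rho(y)$ be the largest $\rho\in(0,r/4]$ with $\av g_\rho(y)\ge\rho^\beta$. Then $\av g_{5\rho(y)}(y)\lesssim\rho(y)^\beta$. This follows from maximality if $5\rho(y)\le r/4$, and from Step 1 otherwise. Vitali's lemma provides disjoint balls $B_j=B_{\rho_j}(y_j)\subset B_{9r}(x)$, with $\rho_j=\rho(y_j)$, and a decomposition $g=\sum g_j$ such that
\[
g_j\ge0,\qquad g_j=0\mbox{ outside }B_{5\rho_j}(y_j),\qquad\int g_j\rd\omega\lesssim\rho_j^\beta\,\omega(B_j).
\]
For $z\in B^*_{\rho_j}(y_j)$ we have $P_{2\rho_j,4\rho_j}f(z)\gtrsim\rho_j^{m\beta}/\delta(z)\asymp X_{4\rho_j}(z)^{m'}$. For $C_0$ large, this gives $h[C_0f](z)\ge S_{2\rho_j}(z)\gtrsim\rho_j^\beta$. Consequently
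\begin{equation}\label{Sig}
\Sigma:=\sum_j\rho_j^{m\beta}\omega(B_j)\lesssim\int_{B_{9r}(x)}h[C_0f]^m\rd\omega .
\end{equation}

\step3{The estimate $\int W_1\rd\omega\lesssim\Sigma$} Fix $J$ and put $D=\sum_{j\le J}G_{\rho_j}g_j$ and $\tilde g=\sum_{j\le J}\Pi_{\rho_j}g_j$. Let $\tilde W$ solve $\A\tilde W+\frac12\tilde W^{1/m}=\tilde g$. Since $\A D=\sum_{j\le J}g_j-\tilde g$, the maximum principle gives
\[
W_1\le D+\tilde W+G\Big(\sum_{j>J}g_j\Big).
\]
The last term tends to zero in $L^1$ as $J\to\infty$. Since $H_\tau\Phi_1\le\Phi_1$, we have $\int D\rd\omega\lesssim\sum\rho_j^{2s}\int g_j\rd\omega\lesssim\Sigma$.

To treat $\tilde W$ we introduce
\[
\A_\ve=\Gamma(1+s)\,\ve^{-2s}(I-\Pi_\ve).
\]
The operator $\A_\ve G=\Gamma(1+s)\ve^{-2s}G_\ve$ is an average of the $H_\tau$ with $\tau<\ve^2$. It converges strongly to the identity on $L^2(\Omega)$ and on $C_0(\Omega)$. For the convex function $\varphi(v)=v^{2-1/m}$, Jensen's inequality gives $\varphi'(\tilde W)\A_\ve\tilde W\ge\A_\ve\varphi(\tilde W)$. As $\A_\ve\Phi_1\ge0$, it follows that $\int\Phi_1\tilde W^{1-1/m}\A\tilde W\ge0$. The equation and H\"older's inequality then give $\int\tilde W\rd\omega\lesssim\int\tilde g^m\rd\omega$.

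We bound the last integral by the duality argument of \cite{FS}. The maximal operator $\mathcal M\psi=\sup_\rho\av\psi_\rho$ is bounded on $L^{m'}(\omega)$, since $\omega$ is doubling. Let $\psi\ge0$. From $\av{\psi\delta}_\rho\le d_\rho\mathcal M\psi$, \eqref{Pi} and \eqref{Aslow}, we get $\Pi_{\rho_j}(\psi\delta)\lesssim\delta\inf_{B_j}\mathcal M\psi$ on $B_{5\rho_j}(y_j)$. Hence
\[
\int\tilde g\,\psi\rd\omega=\sum_{j\le J}\int g_j\,\Pi_{\rho_j}(\psi\delta)\rd y\lesssim\sum_j\rho_j^\beta\int_{B_j}\mathcal M\psi\rd\omega\lesssim\Sigma^{1/m}\|\psi\|_{L^{m'}(\omega)} .
\]
Thus $\int\tilde g^m\rd\omega\lesssim\Sigma$, which completes this step.

\step4{Localization of $V$} We use a truncation familiar from the regularity theory of nonlocal equations, cf.\ \cite{CS}. Since $f=g$ in $B_{8r}(x)$, we have, uniformly on $\{V>0\}\cap B_{7r}(x)$ as $\ve\to0$,
\[
\A_\ve V\le\A_\ve(W-W_1)=-W^{1/m}+\tfrac12W_1^{1/m}+o(1)\le-\tfrac12V^{1/m}+o(1).
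\]
Take $y\in B_{4r}(x)$, $\ell\le r$ and $M\ge\sup_{B_{2\ell}(y)}V$, and set
\[
\zeta=1\wedge\frac{|\cdot-y|^2}{\ell^2},\qquad\tilde V=\big(V\chi_{B_{2\ell}(y)}-M\zeta\big)_+ .
\]
Then $\tilde V\in C_0(\Omega)$ vanishes outside $B_\ell(y)$, $\tilde V\le V\le W$, and $\tilde V(y)=V(y)$. Comparison with the heat semigroup of $\RR^N$ gives $H_\tau\zeta\le\zeta+(1\wedge2N\tau/\ell^2)$, so $\A_\ve\zeta\ge-C\ell^{-2s}$ for $\ve\le\ell$. On $B_\ell(y)$, \eqref{Pi} and \eqref{Aslow} give
\[
\ve^{-2s}\Pi_\ve\big(V\chi_{\Omega\setminus B_{2\ell}(y)}\big)\lesssim\delta A_\ell W\lesssim(r/\ell)^n\TT .
\]
Now $\tilde V\ge V\chi_{B_{2\ell}(y)}-M\zeta$, with equality where $\tilde V>0$. Therefore
\begin{equation}\label{loc}
\A_\ve\tilde V\le-\tfrac12V^{1/m}+C(r/\ell)^n\TT+CM\ell^{-2s}+o(1)\qquad\mbox{on }\{\tilde V>0\},
\end{equation}
while $\A_\ve\tilde V\le0$ elsewhere.

\step5{The estimate $V\lesssim\TT^m$ on $B_r(x)$} Let $0<\theta<1$. As $\ve\to0$, we have $G_{\theta\ell}\A_\ve\tilde V=(I-\Pi_{\theta\ell})\A_\ve G\tilde V\to\tilde V-\Pi_{\theta\ell}\tilde V$. So \eqref{loc} implies
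\[
V(y)\le\Pi_{\theta\ell}W(y)+C(\theta\ell)^{2s}\big[(r/\ell)^n\TT+M\ell^{-2s}\big]\le C\theta^{2s}M+C_\theta(r/\ell)^nr^{2s}\TT .
\]
Let $M_k$ be the supremum of $V$ on $B_{(4-2^{-k})r}(x)$. With $\ell=2^{-k-2}r$ and a small universal $\theta$, we get $M_k\le2^{-n-1}M_{k+1}+C2^{kn}r^{2s}\TT$. Since $V$ is bounded, iteration gives $M_0\lesssim r^{2s}\TT$.

Now let $y\in B_r(x)$ with $V(y)>0$, and take $\ell=r$, $M=M_0$. At a maximum point $z$ of $\tilde V$ we have $\A_\ve\tilde V(z)\ge0$, so $V(z)^{1/m}\lesssim\TT$ by \eqref{loc}. Hence $V(y)\le V(z)\lesssim\TT^m$. As $W\le W_1+V$, the proposition follows from Step 3 and \eqref{Sig}.\qed

\subsection{Large tails in the anomalous range}

When $m\beta\le1$, a large tail at a scale $r\gg\delta(x)$ need not make $u$ large at $x$. We shall pass across such scales by means of the next lemma.

\begin{lem}\label{anom}
Let $m\beta\le1$, $\ve\in(0,1)$ and $\delta(x)/2\le r\le1$. If $\Pi_rW(x)\ge\ve S_r^m(x)$, then $h[C_\ve f](x)\ge S_r(x)$, where $C_\ve$ depends only on $\ve,N,m,s,\Omega$.
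\end{lem}
\pf Let $q(\rho)=\Pi_\rho W(x)/\delta(x)$, so that $q(r)\ge\ve X_r^{m'}$. Suppose that $P_{r,R}f\le\eta X_R^{m'}$ for all $R\in(r,2]$. It suffices to reach a contradiction when $\eta$ is small in terms of $\ve$. By \eqref{G}, \eqref{Xd} and $P_{r,\infty}f\lesssim P_{r,2}f$, we have for $r\le R\le1$
\begin{equation}\label{small}
(G_R-G_r)f\le C\eta\,\delta X_R^{m'},\qquad q(R)\le\delta^{-1}(G-G_R)f\le C\eta X_1^{m'}.
\end{equation}
If $m\beta<1$, then $X_1\asymp X_r$, and the second bound with $R=r$ is already a contradiction.

Let $m\beta=1$. Then $X_r\gtrsim1$ and $\partial_\rho X_\rho\asymp1/\rho$ for $\rho\ge r$. From \eqref{flux}, \eqref{small} and Lemma \ref{wH},
\begin{equation}\label{ode}
q(R)\ge\ve X_r^{m'}-C\eta X_R^{m'}+c\int_r^R\min\{q,q^{1/m}\}\,\partial_\rho X_\rho\rd\rho .
\end{equation}
For $0<\kappa\le\ve/2$ put $Y(\rho)=\frac\ve2X_r^{m'}+\kappa(X_\rho^{m'}-X_r^{m'})$. Then $Y\ge\kappa X_\rho^{m'}$, $Y\gtrsim\ve$ and $q(r)>Y(r)$. Suppose that $q\ge Y$ on $[r,R]$. There $\min\{q,q^{1/m}\}\ge c_\ve\kappa^{1/m}X_\rho^\alpha$, so the last term in \eqref{ode} is at least $2\kappa(X_R^{m'}-X_r^{m'})$ once $\kappa=\kappa(\ve)$ is small. Hence
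\[
q(R)\ge2Y(R)-C\eta X_R^{m'}>Y(R)\qquad\mbox{if }C\eta<\kappa .
\]
By continuity $q(1)\ge\kappa X_1^{m'}$, which contradicts \eqref{small}.\qed

\subsection{The pointwise bound}

\begin{thm}[Upper estimate]\label{up}
We have $u(T_0)\lesssim\HH[Cf]$ a.e.\ in $\Omega$.
\end{thm}
\pf Fix $x$ at which \eqref{red} holds, and put
\[
a(\rho)=A_\rho W(x),\qquad b(\rho)=A_\rho\big(h[C_*f]^m\big)(x),\qquad\gamma(\rho)=\rho^\beta/d_\rho .
\]
The constant $C_*\ge C_0$ is fixed in Step 3, and the constants in Step 1 do not depend on it. The functions $a,b$ are continuous and nonincreasing, $a>0$, and $\gamma(0)=0$.

\step1{An integral inequality for the tail} Let $\ve\in(0,1)$ and suppose that $a\le\ve\gamma$ on $[r,R]\subset(0,1]$. Inserting Proposition \ref{key} in the definition of $a$, we get
\begin{equation}\label{int}
a(r)\le a(R)+Cb(r)+C\int_r^Ra^m\gamma^{1-m}\frac{\rd\rho}\rho .
\end{equation}
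On $(0,\delta)$ we have $\gamma\asymp\rho^\beta/\delta$, and on $(\delta,\infty)$ we have $\gamma\asymp\rho^{\beta-1}$. If $\beta\ne1$ or $R\le\delta$, the integral is therefore at most
\[
C\int_0^\infty\min\{a(r),\ve\xi\}^m\,\xi^{-m}\rd\xi\le C\ve^{m-1}a(r).
\]
Also, if $a(1)\le\ve\gamma(1)$, Proposition \ref{key} gives $a(1)\asymp\av W_1\lesssim b(1)+\ve^{m-1}a(1)$. We fix a small universal $\ve$ and conclude that
\begin{align}
a(r)&\lesssim a(R)+b(r)&&\mbox{if $a\le\ve\gamma$ on $[r,R]$, and $\beta\ne1$ or $R\le\delta$},\label{ab}\\
a(1)&\lesssim b(1)&&\mbox{if }a(1)\le\ve\gamma(1).\label{ab1}
\end{align}
Finally, \eqref{red}, \eqref{Pi} and \eqref{X} show that
\begin{equation}\label{stop}
a(r)=\ve\gamma(r)\qquad\Longrightarrow\qquad u(T_0,x)\lesssim S_r(x).
\end{equation}

\step2{The case $m\beta>1$} We first observe that for each $L>1$ there are $\mu_L,\Lambda_L>0$ such that
\begin{equation}\label{grow}
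\int g\rd\omega\le\mu_L\qquad\Longrightarrow\qquad h[\Lambda_Lg]\ge L\,h[g]\quad\mbox{in }\Omega.
\end{equation}
Indeed, let $K^{\beta-1/m}=L$, and let $r$ be admissible for $g$ in \eqref{r1}. Take $\rho>r$ as in \eqref{one}. Then $\rho^{\beta+N+1}\lesssim\mu_L$, so $K\rho\le1$ if $\mu_L$ is small. Moreover $P_{K\rho,2K\rho}\,g\ge c_KX_{2K\rho}^{m'}$ by \eqref{X}. Thus $h[\Lambda_Lg]\ge S_{K\rho}\ge LS_r$ for $\Lambda_L$ large, by \eqref{Xd}.

Let $\mu$ be a small universal number. If $\int f\rd\omega\ge\mu$, then $P_{1,2}(Cf)>X_2^{m'}$ because $X_2\lesssim1$. So $h[Cf]=S_1$, and \eqref{red} concludes. Otherwise $a(1)\lesssim\int Gf\rd\omega\lesssim\mu$, so that $a(1)<\ve\gamma(1)$. Let $r<1$ be the largest radius with $a(r)=\ve\gamma(r)$, and put $r'=r\vee\delta$. We claim that, with $\eta>0$ and the other constants independent of $\mu$,
\begin{equation}\label{alt}
a(r)\lesssim b(r),\qquad\mbox{or else}\qquad\beta=1\ \mbox{ and }\ b(R)^{m-1}\log(R/r')>\eta\ \mbox{ for some }R\in(r',1].
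\end{equation}
For $\beta\ne1$ this follows from \eqref{ab} and \eqref{ab1}. Let $\beta=1$ and suppose that the second alternative fails. For $r'\le\sigma\le1$, \eqref{int} and \eqref{ab1} give $a(\sigma)\le C_1b(\sigma)+C_1\int_\sigma^1a^m\rd\rho/\rho$, while
\[
\int_\sigma^1b^m\frac{\rd\rho}\rho\le\int_0^\infty\min\{b(\sigma),(\eta/\xi)^\alpha\}^m\rd\xi=m\eta\,b(\sigma).
\]
Note that $b>0$ by \eqref{ab1}. Choose $\eta$ with $(2C_1)^mm\eta<1$. If $a\le2C_1b$ on $[\sigma,1]$, the inequality is then strict at $\sigma$. By continuity it holds on $[r',1]$. If $r<\delta$, we apply \eqref{ab} on $[r,\delta]$. This proves \eqref{alt}.

By \eqref{X}, the first alternative gives $r^{2s}b(r)\gtrsim X_r^{m'}$. Now apply \eqref{grow} to $g=C_*f$ with a large universal $L$, which also fixes $\mu$. For the datum $\Lambda_LC_*f$ we obtain $r_2\ge r$ in the first alternative and $r_3\ge r$ in the second. So $\HH[Cf](x)\ge S_r(x)$, and \eqref{stop} concludes.

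\step3{The case $m\beta\le1$} Suppose first that $a(\delta)\ge\ve\gamma(\delta)$. Then $\Pi_\delta W\ge\ve'S_\delta^m$ with $\ve'$ universal. Let $r\in[\delta,1]$ be the largest radius with $\Pi_rW\ge\ve'S_r^m$. Either $r=1$ or equality holds, so $u(T_0,x)\lesssim S_r$ by \eqref{red}. Lemma \ref{anom} gives $S_r\le h[Cf]$, as required.

Suppose now that $a(\delta)<\ve\gamma(\delta)$. Let $[r,R]\subset(0,1]$ be the maximal interval containing $\delta$ on which $a\le\ve\gamma$. Then $r<\delta<R$ and $a(r)=\ve\gamma(r)$. We claim that $a(R)\lesssim b(R)$. If $R=1$, this is \eqref{ab1}. Otherwise $a(R)=\ve\gamma(R)\asymp R^{\beta-1}$. For $y\in B_R^*(x)$ we then have $c_0R\le\delta(y)\le2R$, and by \eqref{Aslow}
\[
\Pi_RW(y)\gtrsim R^{m\beta}\asymp S_R^m(y).
\]
By Lemma \ref{anom}, $h[C_*f]\gtrsim R^\beta$ on $B_R^*(x)$ for a large universal $C_*$. Hence $b(R)\gtrsim R^{\beta-1}$, which proves the claim.

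Now \eqref{ab} gives $b(r)\gtrsim a(r)\asymp r^\beta/\delta$. Since $m\beta>2s$, for a small universal $\theta$ we get
\[
(\theta r)^{2s}b(\theta r)\ge c\,\theta^{2s}r^{m\beta}/\delta>X_{\theta r}^{m'}.
\]
So $\HH[C_*f](x)\ge S_{\theta r}\gtrsim S_r$, and \eqref{stop} concludes.\qed

\section{Positivity estimates}\label{sec.low}

\begin{thm}[Lower estimate]\label{low}
There is a universal time $T_*$ such that $u(T_*)\gtrsim\HH[f]$ a.e.\ in $\Omega$.
\end{thm}
\pf Since $t^\alpha u(t)$ is nondecreasing, we may treat the three radii at different universal times.

\step1{Persistence of the potential} Suppose that $P_{r,R}f(x)>X_R^{m'}$, with $r\le1$ and $r<R\le2$. We claim that, after replacing $f$ by a smaller datum, there are $t\in(0,1]$ and $R'\lesssim1$ such that
\begin{equation}\label{pers}
G_{R'}u(t)(x)\gtrsim S_{R'}^m(x),\qquad t^\alpha S_{R'}^m(x)\gtrsim S_r^m(x).
\end{equation}

\emph{Let $m\beta>1$.} Take $\rho$ as in \eqref{one}. We may assume that $f$ vanishes outside $B_\rho(x)$ and that $\av f_\rho(x)=c\rho^\beta$. Put $g=\Pi_\rho f$, so that $Gg\le Gf$. By \eqref{Pi} and \eqref{Aker},
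\[
g(y)\lesssim\rho^\beta\frac{\delta(y)}{\delta(y)+\rho+|x-y|}\le\rho^\beta\Big(\frac{\delta(y)}{d_\rho(x)}\Big)^{1/m}.
\]
Lemma \ref{bar}(ii) and \eqref{G} give, at $x$,
\[
G_{2\rho}u(t)\ge(G_{2\rho}-G_\rho)f-Ct\rho^{m\beta}\delta/d_\rho\ge(c-Ct)\rho^{m\beta}\delta/d_\rho .
\]
By \eqref{X}, this is \eqref{pers} with $R'=2\rho$ and a small universal $t$.

\emph{Let $m\beta\le1$,} so that $2s<1\le N$. We may assume that $f$ vanishes outside $B_R(x)$ and that $P_{r,\infty}f(x)=X_R^{m'}$. Note that, for $K\ge1$,
\begin{equation}\label{decay}
P_{K\rho,\infty}\phi(y)\le K^{2s-N}P_{\rho,\infty}\phi(y)\qquad\mbox{if $\phi\ge0$ vanishes outside }B_\rho(y).
\end{equation}
Put $F=\{y\in B_r(x):\delta(y)\ge c_0\delta(x)\}$ and $g=k\delta^{1/m}\chi_F$. For $y\in F$, \eqref{G} and \eqref{decay} give
\[
Gf(y)\gtrsim\delta(y)P_{2r,\infty}f(y)\gtrsim\delta(y)X_R^{m'}(x),\qquad Gg(y)\lesssim\delta(y)P_{0,4r}g(y)\lesssim k\,\delta(y)X_r(x).
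\]
Choose $k=cX_R^{m'}(x)/X_r(x)$ with $c$ small. Then $Gg\le Gf$ on $F$, and hence in $\Omega$ by the maximum principle. Since $F\supset B_\rho^*(x)$ for all $\rho\le r$, we also have $Gg(x)\gtrsim k\delta X_r\asymp\delta X_R^{m'}$. Lemma \ref{bar}(ii), \eqref{G} and \eqref{decay} now give
\[
G_{KR}u(t)(x)\ge\delta\big(cX_R^{m'}-CK^{2s-N}X_R^{m'}-Ctk^m\big),
\]
with constants independent of $K$. Take $K$ large, $R'=KR$, and $t=c'(X_r/X_R)^m$ with $c'$ small. Then $tk^m\lesssim c'X_R^{m'}$ and $t^\alpha X_R^{m'}\asymp X_r^{m'}$, which proves \eqref{pers}.

\step2{The radius $r_1$} By \eqref{pers} and Proposition \ref{HL}, there is a universal $T_1$ such that $w(t,T_1)(x)\gtrsim S_{R'}^m(x)$. By \eqref{w} and continuity, $w(t,T_1)(x)$ increases with the datum, so this bound holds for the original solution as well. Now \eqref{BC} and \eqref{pers} give $u(T_1,x)\gtrsim S_r(x)$, provided that $x$ lies outside a fixed null set. Hence
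\begin{equation}\label{lowh}
u(T_1)\gtrsim h[f]\qquad\mbox{a.e. in }\Omega.
\end{equation}

\step3{The radius $r_2$} Let $t$ be a universal time. We claim that there is a universal $T'$ such that, for a.e.\ $x$ and all $r\le1$,
\begin{equation}\label{jump}
\Pi_r(u^m(t))(x)\gtrsim S_r^m(x)\qquad\Longrightarrow\qquad u(T',x)\gtrsim S_r(x).
\end{equation}
Indeed, \eqref{mv} and \eqref{BC} give $w(t,2t)+G_ru(2t)\ge\Pi_rw(t,2t)\ge cS_r^m$ at $x$. By Proposition \ref{HL},
\[
w(t,2t+T)\ge w(t,2t)+G_ru(2t)-CT^{-\alpha}S_r^m\ge(c-CT^{-\alpha})S_r^m .
\]
We take $T$ large and use \eqref{BC} to get \eqref{jump}. By \eqref{lowh} and \eqref{Pi}, \eqref{jump} applies with $t=T_1$ to every $r$ admissible in \eqref{r2}.

\step4{The radius $r_3$} Here $m-1=2s$. For $T\ge2$ put
\[
V=(m')^{-m'}T^\alpha\int_0^T(1-\tau/T)^{m'}u^m(T_1+\tau)\rd\tau .
\]
By \eqref{w} the integral equals $G(u(T_1)-\bar u)$, where $\bar u=\frac{m'}T\int_0^T(1-\tau/T)^\alpha u(T_1+\tau)\rd\tau$. Jensen's inequality applied to $\bar u$ gives $\A V\ge-V^{1/m}$. By \eqref{lowh} and the monotonicity in time,
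\[
cT^\alpha h^m\le V\le C_T\,u^m(T_1+T).
\]
Let $\delta\le r<R\le1$ be as in \eqref{r3}, and put $a(\rho)=\delta^{-1}\int_\rho^\infty H_{\sigma^2}V(x)\,\sigma^{-1-2s}\rd\sigma\asymp A_\rho V(x)$. For $r\le\rho\le R$ we have $d_\rho\asymp\rho$. H\"older's inequality and Lemma \ref{wH} give
\[
H_{\rho^2}V\ge\big(H_{\rho^2}(V^{1/m})\big)^m\big(H_{\rho^2}1\big)^{1-m}\gtrsim\delta\rho^{2s}\min\{a^m,a\},
\]
that is, $-\rho a'\gtrsim\min\{a^m,a\}$. If $a(r)\le1$, integration gives $a(R)^{m-1}\log(R/r)\lesssim1$. On the other hand, the left side is $\gtrsim T$ by \eqref{r3}. So $a(r)>1$ for a large universal $T$, and then
\[
\Pi_r(u^m(T_1+T))(x)\gtrsim\Pi_rV(x)\gtrsim r^{2s}\delta\asymp S_r^m(x).
\]
We conclude by \eqref{jump}.\qed

\section{The global Harnack inequality}

\begin{thm}\label{main}
Let $N\ge1$, $m>1$, $0<s<1$, and let $\Omega$ be a $C^{1,1}$ domain of diameter $1$. There are universal constants $c,C>0$ such that, for every $u_0\ge0$ with $\int_\Omega u_0\delta\rd x<\infty$, the solution of \eqref{eq} satisfies
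\[
c\,t^{-\alpha}\,\HH[c\,t^\alpha u_0](x)\le u(t,x)\le C\,t^{-\alpha}\,\HH[C\,t^\alpha u_0](x)
\]
for all $t>0$ and a.e.\ $x\in\Omega$.
\end{thm}
\pf The solution with datum $(t/T)^\alpha u_0$ equals $(t/T)^\alpha u(t)$ at time $T$. For bounded $u_0$, apply Theorem \ref{up} with $T=T_0$ and Theorem \ref{low} with $T=T_*$. The inequalities in \eqref{r1}--\eqref{r3} are strict, so monotone convergence gives $h[f\wedge j]\uparrow h[f]$ and then $\HH[f\wedge j]\uparrow\HH[f]$. The general case follows.\qed

\noindent\textbf{Remark.} If $m\beta>1$, then $X_2\asymp1$. So $r_1\equiv1$ for the datum $c\,t^\alpha u_0$ as soon as $t^\alpha\int u_0\rd\omega$ exceeds a universal constant, and the theorem reduces to \eqref{GHP}.

\section{Boundary behaviour of solutions with small data}\label{sec.bdry}

In this section $u_0\not\equiv0$, the quotient $u_0/\delta$ is bounded, and all constants may depend on $u_0$.

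\begin{thm}[Short times]\label{short}
There is $t_0>0$ such that the following holds for $0<t\le t_0$.

{\rm(i)} If $m>1+2s$, then $t\delta\lesssim u(t)\lesssim\delta$ in $\Omega$.

{\rm(ii)} If $u_0$ has compact support, then on the set $\{2\delta\le{\rm dist}({\rm supp}\,u_0,\partial\Omega)\}$
\[
\begin{array}{cl}
u(t)\asymp t\delta&\mbox{if }m>1+2s,\\[1mm]
t\delta+e^{-C/t^m}\delta^{1/m}\lesssim u(t)\lesssim t\delta+e^{-c/t^m}\delta^{1/m}&\mbox{if }m=1+2s,\\[1mm]
u(t)\asymp t\delta+t^{\frac{2s}{1+2s-m}}\,\delta^{1/m}&\mbox{if }m<1+2s.
\end{array}
\]
\end{thm}

\begin{thm}[Long times in the anomalous range]\label{long}
There is $t_1$ such that, for $t\ge t_1$ and in all of $\Omega$,
\[
\begin{array}{cl}
u(t)\asymp\min\big\{t^{-\alpha}\delta^\beta,\ t^{\frac{2s}{m-1-2sm}}\,\delta\big\}&\mbox{if }2sm<m-1,\\[1mm]
\min\big\{t^{-\alpha}S_1,\ e^{ct^{1/m}}\delta\big\}\lesssim u(t)\lesssim\min\big\{t^{-\alpha}S_1,\ e^{Ct^{1/m}}\delta\big\}&\mbox{if }2sm=m-1.
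\end{array}
\]
\end{thm}

\noindent{\sl Proof of Theorems \ref{short} and \ref{long}.~} By Theorem \ref{main} it suffices to compute $\HH=\HH[\lambda u_0]$ for $\lambda\asymp t^\alpha$. We write $h=h[\lambda u_0]$.

\step1{General bounds} Since $\av{u_0}_\rho\lesssim d_\rho$, every pair $r<R$ admissible in \eqref{r1} satisfies
\begin{equation}\label{e1}
R^{m\beta}/d_R\lesssim X_R^{m'}\lesssim\lambda R^{2s}.
\end{equation}
In particular $S_r\lesssim\lambda\delta$ if $R\le\delta$. Also $h^m\lesssim\lambda\delta$ in $\Omega$, so
\begin{equation}\label{e2}
X_r^{m'}\lesssim\lambda\qquad\mbox{for every $r$ admissible in \eqref{r2}}.
\end{equation}
If $\beta<1$ and $h\le L\delta$ in $\Omega$, then $r^{2s}A_r(h^m)\lesssim L^m(\delta^{m-1}+r^{2s})$. By \eqref{X}, every $r$ admissible in \eqref{r2} then satisfies
\begin{equation}\label{e3}
S_r\lesssim(L+L^m)\delta\quad\mbox{if }r\le\delta,\qquad\qquad r^{\beta-1}\lesssim L^m\quad\mbox{if }r>\delta.
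\end{equation}
In the other direction, the radius given by $r^\beta=c\min\{\delta^\beta,\delta A_\delta(h^m)\}$ is admissible in \eqref{r2}. Thus
\begin{equation}\label{e4}
\HH\gtrsim\min\{\delta^\beta,\ \delta A_\delta(h^m)\}.
\end{equation}

\step2{Small $\lambda$} By the theorems of Lebesgue and Egorov, there is a set of positive measure on which $\delta\ge c$ and $\av{u_0}_\rho\ge c$ for all $\rho\le c$. Taking $r^\beta=c'\lambda$ and $R=2r$ in \eqref{r1}, we find $h\gtrsim\lambda$ on this set. So $A_1(h^m)\gtrsim\lambda^m$ in $\Omega$.

If $\beta<1$, \eqref{e1} forces $R\le\delta$, so $h\lesssim\lambda\delta$. Then \eqref{e3} and \eqref{e4} give $\lambda^m\delta\lesssim\HH\lesssim\lambda\delta$. Since $t^{-\alpha}\lambda^m\asymp t$, this proves (i).

Let $u_0$ have compact support, with any $\beta$. By \eqref{e1}, an admissible ball $B_R$ has $R^\beta\lesssim\lambda$, and it must meet the support. Hence $h\lesssim\lambda$, and $h$ vanishes at distance more than $C\lambda^{1/\beta}$ from the support. On the set in (ii) we thus have $h=0$ and $A_r(h^m)\asymp\lambda^m$ for all $r\le1$. By \eqref{X}, the condition in \eqref{r2} implies $r^\beta\lesssim\lambda^md_r$, and the converse holds, up to a constant, if $r\le\delta$ or $m\beta>1$. For $\beta\le1$ this gives $r_2\le\delta$ and $S_{r_2}\asymp\lambda^m\delta$. For $\beta>1$ it gives
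\[
d_{r_2}\asymp\delta+\lambda^{\frac m{\beta-1}},\qquad S_{r_2}\asymp\lambda^m\delta^{1/m}d_{r_2}^{1-1/m}.
\]
This proves (ii) for $\beta\ne1$. For $\beta=1$ we have $(A_R(h^m))^{m-1}\asymp t^m$. So $r_3\le e^{-c/t^m}$, and $r_3\ge e^{-C/t^m}$ whenever $\delta\le e^{-C/t^m}$. For larger $\delta$ we have $e^{-2C/t^m}\delta^{1/m}\lesssim t\delta$. Now \eqref{Sr} completes the proof of (ii).

\step3{Large $\lambda$, upper bounds} Let $m\beta<1$, and define $\ell$ and $Z$ by
\[
\ell^{m\beta-1}=\lambda,\qquad Z(\delta)=\min\{\delta^\beta,\ \ell^{\beta-1}\delta\}.
\]
If $R>\delta$ in \eqref{e1}, or $r>\delta$ in \eqref{e2}, then $\delta\gtrsim\ell$, and so $S_1\asymp Z(\delta)$. Since $\lambda\le\ell^{\beta-1}$, it follows that $h\lesssim Z(\delta)$, and hence $\av{h^m}_\rho\lesssim Z(d_\rho)^m$. It remains to consider $r\le\delta\le\ell$ in \eqref{r2}. In this case
\[
r^{m\beta}\lesssim r^{2s}\delta A_r(h^m)\lesssim Z(\delta)^m+r^{2s}\delta\int_0^\infty\frac{Z(\rho)^m}{\rho^{2+2s}}\rd\rho\lesssim Z(\delta)^m+r^{2s}Z(\delta),
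\]
so $r^\beta\lesssim Z(\delta)$. Thus $\HH\lesssim Z(\delta)$. Note that $t^{-\alpha}\ell^{\beta-1}\asymp t^{2s/(m-1-2sm)}$.

Let $m\beta=1$, and recall that $\lambda^{1/m'}\asymp t^{1/m}$. If $R>\delta$ in \eqref{e1}, then $R^{2s}\gtrsim1/\lambda$ and $\log(eR/\delta)\lesssim t^{1/m}$, so $\delta\ge e^{-Ct^{1/m}}$. As $S_1\lesssim1$, we get $h\le L\delta$ in $\Omega$ with $L=e^{Ct^{1/m}}$. If $r>\delta$ is admissible in \eqref{r2}, then \eqref{e2} and \eqref{e3} give $\delta\ge e^{-C't^{1/m}}$ in the same way. Together with \eqref{e3} for $r\le\delta$, this yields $\HH\le e^{C''t^{1/m}}\delta$. The bound $\HH\le S_1$ always holds.

\step4{Large $\lambda$, lower bounds} We have $P_{1,2}(\lambda u_0)\gtrsim\lambda$ in $\Omega$. So $h=S_1$ on $\{\delta\ge\ell_1\}$, where $\ell_1=C\ell$ if $m\beta<1$ and $\ell_1=e^{-ct^{1/m}}$ if $m\beta=1$. If $\delta(x)<\ell_1$, the ball $B^*_{\ell_1/c_0}(x)$ lies in that set, and therefore $A_\delta(h^m)(x)\gtrsim\ell_1^{\beta-1}$. By \eqref{e4}, $\HH(x)\gtrsim\ell_1^{\beta-1}\delta(x)$.\qed

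The monotonicity of $t^\alpha u(t)$ fills in the intermediate times, and we obtain the table of the Introduction.

\begin{cor}\label{table}
The following holds with constants that also depend on $t$.

{\rm(i)} If $m\le1+2s$, then $u(t)\asymp\delta^{1/m}$ for every $t>0$.

{\rm(ii)} If $m>1+2s$ and $2sm>m-1$, then $u(t)\asymp\delta$ for small $t$ and $u(t)\asymp\delta^{1/m}$ for large $t$.

{\rm(iii)} If $2sm\le m-1$, then $u(t)\asymp\delta$ for every $t>0$.
\end{cor}

\noindent\textbf{Remark.} By comparison and the bound $u(t)\lesssim t^{-\alpha}S_1$, statement (i) holds for every nontrivial datum allowed in Theorem \ref{main}.

\section{Comments and open problems}

\noindent$\bullet$ {\sc The constants inside $\HH$.} In case (ii) of Corollary \ref{table} there must be a time $t$ at which $u(2t)/u(t)$ is unbounded. By scaling, the solutions with data $u_0$ and $2^\alpha u_0$ are then not comparable at time $t$. Thus the constants that multiply $u_0$ in Theorem \ref{main} cannot simply be taken outside. They play the role of the constants in the exponent of a Gaussian bound.

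\medskip
\noindent$\bullet$ {\sc Exact asymptotics.} We do not determine the exact time at which the boundary rate changes in case (ii), nor the best constants in the exponentials of Theorems \ref{short} and \ref{long}.

\medskip
\noindent$\bullet$ {\sc Other equations.} The proof uses the Laplacian mainly through \eqref{heat}, and it is natural to ask for the same result for powers of other elliptic operators. The homogeneity of $u^m$ is used throughout, so the nonlinearities of \cite{BF} are not covered. Neither is the local case $s=1$, in which there are no jumps.

\end{document}
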